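# Existence of a supersolid of lattice bosons immersed in a crystal of Rydberg dressed atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field calculations predict that bosons with only onsite interactions become supersolid when they are mixed with Rydberg dressed atoms. We prove that this phase exists on the square lattice in the thermodynamic limit, for a hard-core dressed species. We first show that the bare species condenses under an explicit condition that does not involve the dressing. We then show that every classical crystal of dressed atoms obeying a Peierls condition survives, at strong dressing, both its own hopping and the coupling to the gapless bare species. The crystal imprints its period on the bare density. The result includes equal hopping rates, equal bare and interspecies repulsion, and unit total filling. We verify the Peierls condition for the checkerboard with the full soft-core potential, and for the oblique crystal with 15 sites per cell with a truncated potential.

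A supersolid breaks translation symmetry and particle-number symmetry at once [1]. Li, Geißler, Hofstetter and Li proposed to obtain one in a mixture of bare and Rydberg dressed lattice bosons [2]. Using dynamical mean-field theory, they found a phase, SS1, in which the bare species is supersolid inside a crystal of the dressed species. Related phases appear in mean-field [3] and tensor-network [4] studies of other mixtures, and a dressed Bose-Hubbard model has been realized [5]. To our knowledge, no proof of supersolidity in this mixture has been published. Reflection positivity gives condensation only in special cases such as half-filled hard-core bosons [6]. The recent proof of condensation in the dilute hard-sphere gas treats one species in the three-dimensional continuum [7]. Quantum Pirogov-Sinai theory gives crystalline order [8], but does not allow a gapless superfluid.

In this work we prove that the two orders coexist in the exact ground state. Both species hop, and the van der Waals tail is allowed. The proofs are given in the Supplementary Material.

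***The Hamiltonian—*** Let $\Lambda$ be an $L\times L$ square with unit lattice spacing. Bare atoms have operators $b_x$ and occupations $n_x$. Dressed atoms have hard-core operators $d_x$ and occupations $\xi_x\in\{0,1\}$. We study

$$
\begin{aligned}
H={}&t\sum_{\langle xy\rangle}(b_x-b_y)^\dagger(b_x-b_y)+\sum_x\Big[\frac U2n_x(n_x-1)+(U_{bd}\xi_x-\mu)n_x-h(b_x+b_x^\dagger)\Big]\\
&-t_d\sum_{\langle xy\rangle}(d_x^\dagger d_y+\mathrm{H.c.})+H_{\rm cl}(\xi),\qquad
H_{\rm cl}=\sum_{x<y}V_{xy}\xi_x\xi_y-\mu_d\sum_x\xi_x .
\end{aligned}\tag{1}
$$

Here $t,U,U_{bd}>0$ and $t_d\ge0$, and $\mu$ is measured from the band bottom. The dressed interaction is $V_{xy}=V\,v(x-y)$ with $v(z)=1/[1+(|z|/R_c)^6]$. More generally, $v$ may be any function with the symmetry of the lattice and $|v(z)|\le C|z|^{-6}$.

The bare atoms have periodic boundary conditions. The dressed configuration is frozen outside $\Lambda$ and near its edge. The field $h$ selects the condensate phase and is sent to zero after $L\to\infty$. The condensate order parameter is $\phi=|\Lambda|^{-1}\sum_x\langle b_x\rangle$.

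***Ground state phases—*** The first result holds for every dressed interaction, including $R_c=3$ as used in Ref. [2].

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $0<\gamma\le\mu-U_{bd}$ and*

$$U\ln(2+t/\gamma)\le c\,\big(t+\sqrt{\gamma t}\,\big).\tag{2}$$

*Then for every $h>0$ and all large $L$, every ground state has $\phi^2\ge\gamma/(20U)$.*

Condition (2) holds at any fixed $\gamma/U$ when $U/t$ is small. It also holds at any $U/t$ when $\gamma$ is large.

Now let $\mathcal A$ be the set of images of a nonconstant periodic configuration under translations, rotations and reflections of $\mathbb Z^2$. Let $f$ be its filling and $\ell\mathbb Z^2$ a common period lattice. A site $x$ is *regular of type* $A\in\mathcal A$ if $\xi=A$ on the square of radius $\ell$ around $x$. A site that is not regular is a *defect*. The Peierls condition requires that, for some $\varrho>0$,

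$$H_{\rm cl}(\xi)-H_{\rm cl}(A)\ge\varrho V\,\#\{\text{defects of }\xi\}\tag{P}$$

whenever $\xi$ differs from $A\in\mathcal A$ at finitely many sites. It involves only $v$ and $\mu_d/V$, which we keep fixed as $V$ grows.

We freeze $\xi=A$ within distance $\ell$ of the complement of $\Lambda$, and take $L$ to be a multiple of $\ell$. Let $\Delta\le0$ be the lattice Laplacian, and let $\mu_0$ be the top of the spectrum of the one-particle operator $t\Delta+U_{bd}A_x$. Then $\mu_0\le U_{bd}$, and perturbation theory on one period cell gives $\mu_0=fU_{bd}+O(U_{bd}^2/t)$.

**Theorem 2.** *Assume (P), and let $0<\gamma<\mu-\mu_0$ satisfy (2). There is $M_0>0$ such that, for every $\varepsilon>0$ and all sufficiently large $V$, the following holds. For all small $h>0$ and $L\ge L_0(h)$, every ground state satisfies*

$$\phi^2\ge\frac{\gamma}{20U},\qquad \langle|\xi_x-A_x|\rangle\le\varepsilon\ \text{ for all }x,\qquad \frac1{|\Lambda|}\sum_x(A_x-f)\langle n_x\rangle\le-M_0 .\tag{3}$$

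*If $t_d=t$, $U_{bd}=U$ and $U/t$ is small enough, then $\mu$ can be chosen so that a ground state has total filling exactly one and satisfies (3) with $\phi^2\ge(1-f)/25$.*

The three inequalities say that the bare atoms condense, that the dressed atoms crystallize, and that the bare density is modulated by the crystal. Average these states over translations in $\ell\mathbb Z^2$, and let $L\to\infty$ and then $h\to0$. By Lemma 1 below, limit points exist and inherit (3). They are supersolid ground states of the infinite system at $h=0$.

***Mechanism of supersolidity—*** Condensation follows if adding a bare atom changes the ground-state wave function by a controlled ratio. We write this ratio as an average over paths of a tracer that rides on the atoms in imaginary time, and we bound its second moment with two tracers. While the tracers ride on different atoms, the coupling to the dressed species cancels exactly. While they ride on the same atom, their weight decays at a rate of order $\gamma$. A random drift makes their encounters rare, even in two dimensions.

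Second moments of averages over unpredictable paths go back to Ref. [9]. They were applied to classical spins in Ref. [10] and to hard spheres in Ref. [7]. The two-tracer equations used here need no prior knowledge of the state of the dressed atoms.

For the crystal we turn an energy cost of domain walls into a probability bound by exponential localization, as in Refs. [11,12]. The extra difficulty is that crystals related by a rotation cannot be exchanged inside a given region by a symmetry. We compare their energies, gapless bare atoms included, by covering the region with random rotated copies of itself.

***Crystals of Rydberg dressed atoms—*** Two cases of (P) can be checked by hand. In both, Theorem 2 is unconditional.

**Proposition 3.** *Condition (P) holds in the following cases.*

*(i) The full soft-core potential with $R_c\le2^{1/6}$ and $\big|\mu_d/V-\frac12\sum_{z\ne0}v(z)\big|<v(1)/12$. Here $\mathcal A$ consists of the two checkerboards.*

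*(ii) The soft-core potential with any $R_c$, set to zero for $|z|>4$, and $0<\mu_d/V<v(4)$. Here $\mathcal A$ consists of the 30 images of the lattice spanned by $(1,4)$ and $(4,1)$, and $f=1/15$.*

The crystal in (ii) is the one found in the SS1 phase of Ref. [2]. Mazel, Stuhl and Suhov identified it as a densest lattice packing and proved its Peierls bound for hard disks [13]. We include a short proof for completeness.

In conclusion, the mixture has a supersolid ground state of the SS1 type, also at unit filling with equal hopping rates. The theorems do not reach the parameters simulated in Ref. [2]. We need hard-core dressed atoms, large $V$ and, at unit filling, small $U/t$. We have not verified (P) for the untruncated potential at $R_c=3$, although Theorem 2 reduces that case to a classical question. We neither prove nor exclude a weak condensate of the dressed atoms, which would make the phase of type SS2.

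# Supplementary Material

## A. Condensation of the bare species

Let $E$ be the ground-state energy on the Hilbert space $\mathcal H$. Write $\Delta=\sum_e(S_e-1)$, where $S_e$ shifts by one of the four unit vectors. We prove Theorem 1 with the assumption $\gamma\le\mu-U_{bd}$ replaced by the weaker one

$$H-E-t\Delta+\mu-U_{bd}\xi_x\ge\gamma\quad\text{on }\mathcal H\otimes\ell^2(\Lambda),\tag{S1}$$

where $x$ is the coordinate of the second factor.

### Histories

We represent states as functions of the bare occupations $m$ and of $\xi$, which is suppressed in the notation. The scalar product has weight $1/\prod_xm_x!$, so that

$$(b_x\psi)(m)=\psi(m+\delta_x),\qquad (b_x^\dagger\psi)(m)=m_x\psi(m-\delta_x).$$

All off-diagonal entries of $H$ are nonpositive. The operators $H$ and $b_x$ preserve each class of dressed configurations connected by hopping. By the Perron-Frobenius theorem it therefore suffices to treat a normalized ground state $\psi$ that is strictly positive on one class.

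Label the bare atoms. A *history* is a path in imaginary time made of the following events:

- a bare atom hops to a given neighbour, with amplitude $t$;
- a bare atom is removed, or is created on a given site, with amplitude $h$;
- a dressed atom hops, with amplitude $t_d$.

Its weight is the product of the amplitudes times $\exp[-\int(H_{\rm diag}-E)\,ds]$. Summing the weights gives the kernel of $e^{-s(H-E)}$. This is the Dyson series, extended to unbounded $H$ by monotone convergence in a particle-number cutoff.

Since $e^{-s(H-E)}\psi=\psi$, the weight multiplied by $\psi(\text{final})/\psi(\text{initial})$ is the law of a Markov process. We write $\mathbb E_n$ for its expectation when it starts from $n$.

### One tracer

Put $\nu=\sqrt{\gamma t}/4$, and choose $\kappa>0$ with $(\kappa^2/h)^2\le\gamma U/2$. Let $\theta_s$ be an independent finite-state Markov process with total jump rate at most $\gamma/4$. It determines a drift $\beta(\theta_s)\in[-1,1]^2$ and rates

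$$\lambda_e=t+\nu(1+e\cdot\beta)\ge t,\qquad \sum_e\lambda_e=4t+4\nu .$$

We choose $\theta$ at the end of this section.

Start a history from $m+\delta_x$, and place a tracer on an atom at $x$. The tracer moves with its carrier. It switches at rate $U$ to each other atom on the same site, and it stops at the time $T$ when its carrier is removed. Let $X_s$ be its position, and let $I_s=U(n_{X_s}-1)+U_{bd}\xi_{X_s}-\mu$. Define

$$Y=\frac\kappa h\prod_{\text{hops of }X}\frac{\lambda_e}{t}\ \exp\int_0^T(I_s-\kappa-4\nu)\,ds,$$

with $Y=0$ if $T=\infty$. For every initial drift state,

$$\mathbb E_{m+\delta_x}Y=\psi(m)/\psi(m+\delta_x).\tag{S2}$$

To prove this, note that atoms on the same site are exchangeable. Switching therefore does not change the joint law of the occupations and of $X$, and we may turn it off.

The carrier then contributes $t$ per hop, $h$ at its removal, and $e^{-\int(4t+I_s)ds}$. Multiplied by $Y$, this is the probability density of a walk with rates $\lambda_e$ killed at rate $\kappa$. That density has total mass one. For each fixed $T$, the other atoms contribute $(e^{-T(H-E)}\psi)(m)=\psi(m)$. This proves (S2).

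### Two tracers

Run two tracers on the same history, with independent switches and drifts. Let $\Theta=(\theta,\theta')$, with generator $\mathcal G$. Define

$$u(m;x;\Theta)=\psi(m+\delta_x)\,\mathbb E[YY'],\qquad w(m;x,y;\Theta)=\psi(m+\delta_x+\delta_y)\,\mathbb E[YY'].$$

In $u$ the tracers start on the same atom at $x$. In $w$ they start on distinct atoms at $x$ and $y$. In both cases $m$ counts the remaining *background* atoms.

If the initial drift states agree, then $\mathbb E[YY']=\mathbb E\big[(\mathbb E[Y\mid\text{history}])^2\big]\ge(\mathbb EY)^2$. By (S2), this gives $u\ge\psi(m)^2/\psi(m+\delta_x)$. The Cauchy-Schwarz inequality then yields

$$\langle b_x\rangle\,\langle\psi,u(x)\rangle\ge1 .\tag{S3}$$

It remains to bound $u$. Decomposing at the first event gives

$$\mathcal L_1u=2U\,b_x^\dagger w(x,x)+\frac{\kappa^2}{h}\psi,\qquad \mathcal L_2w=2U\delta_{xy}\,b_xu(x)+2\kappa\psi,\tag{S4}$$

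where

$$
\begin{aligned}
\mathcal L_1&=H-E+\mu-U_{bd}\xi_x+Um_x+2\kappa-\mathcal G+\sum_e\Big[\lambda_e+\lambda'_e-t-\frac{\lambda_e\lambda_e'}{t}S_e\Big],\\
\mathcal L_2&=H-E+U\delta_{xy}+2\kappa-\mathcal G+\sum_e\big[\lambda_e(1-S_e^x)+\lambda_e'(1-S^y_e)\big].
\end{aligned}
$$

Here $H$ acts on the background and the dressed atoms. The terms arise as follows.

- *One carrier.* The history contributes $4t+I$ to the diagonal, the two weights contribute $-2(I-\kappa-4\nu)$, and splitting contributes $2Um_x$. A hop has weight $t(\lambda_e/t)(\lambda'_e/t)$. Removal has weight $h(\kappa/h)^2$.
- *Two carriers.* The weights cancel the interaction with the background and with $\xi$. They count the mutual interaction twice, which leaves $-U\delta_{xy}$. Merging adds $2U\delta_{xy}$. Removal of either carrier has weight $\kappa$, after which (S2) gives $\psi(m)$.

To work with finite quantities, keep only those histories that, before the first tracer stops, have at most $M$ background atoms and at most $k$ mergers. Call the results $u_k$ and $w_k$, and put $u_{-1}=0$. They obey (S4) restricted to a finite state space, with $w_k$ as the source for $u_k$ and $u_{k-1}$ as the source for $w_k$. They increase to $u$ and $w$ as $k,M\to\infty$.

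For a function $F(m;x;\Theta)$, put

$$|F|_\Theta^2=|\Lambda|^{-1}\sum_x\|F(x;\Theta)\|_{\mathcal H}^2,\qquad \|F\|=\max_\Theta|F|_\Theta .$$

Let $bu$ denote the function $b_xu(x)$, and let $\|w\|$ refer to $w(x,x)$. We show by induction on $k$ that

$$\|w_k\|\le2,\qquad \|u_k\|^2\le20U/\gamma,\qquad\|bu_k\|\le5 .\tag{S5}$$

*Bound on $w_k$.* Let $X,X'$ now be independent walks with rates $\lambda,\lambda'$, started on the same site. Put

$$G=\max_\Theta\int_0^\infty e^{-2\kappa s}\,\mathbb P_\Theta(X_s=X'_s)\,ds .$$

Dropping the cutoff and the term $U\delta_{xy}$ from $\mathcal L_2$ can only increase the solution. Hence

$$w_k(x,x)\le\psi+2U\int_0^\infty e^{-2\kappa s}\,\mathbb E\big[\mathbf 1_{X_s=X_s'}\,e^{-s(H-E)}b_{X_s}u_{k-1}(X_s;\Theta_s)\big]ds .$$

The semigroup is a contraction, and the law of the displacements does not depend on $x$. Minkowski's inequality gives $\|w_k\|\le1+2UG\|bu_{k-1}\|$. This is at most $2$ provided that $UG\le1/10$.

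*Bound on $u_k$.* The sum over $e$ in $\mathcal L_1$ equals

$$\sum_e\frac{\lambda_e\lambda'_e}{t}(1-S_e)-\sum_e\frac{(\lambda_e-t)(\lambda_e'-t)}{t}.$$

As a form on real functions, this is at least $-t\Delta-8\nu^2/t=-t\Delta-\gamma/2$.

The total jump rate of $\Theta$ is at most $\gamma/2$. So, at fixed $\Theta$,

$$\langle u_k,-\mathcal Gu_k\rangle\ge\tfrac\gamma2|u_k|_\Theta\big(|u_k|_\Theta-\|u_k\|\big)\ge-\tfrac\gamma8\|u_k\|^2 .$$

Take the scalar product of the first equation in (S4) with $u_k$, and use (S1). For every $\Theta$,

$$\frac\gamma2|u_k|_\Theta^2+U|bu_k|_\Theta^2-\frac\gamma8\|u_k\|^2\le2U|bu_k|_\Theta\|w_k\|+\frac{\kappa^2}h|u_k|_\Theta .\tag{S6}$$

At the $\Theta$ that maximizes $|u_k|_\Theta$, the choice of $\kappa$ gives $\gamma\|u_k\|^2/4\le U(\|w_k\|^2+1)\le5U$. Inserting this in (S6) for a general $\Theta$ gives $|bu_k|_\Theta^2\le4|bu_k|_\Theta+11/4$. Hence $\|bu_k\|\le5$.

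The same estimate without sources shows that the restricted matrix $\mathcal L_1+z$ is injective for all $z\ge0$. Its off-diagonal entries are nonpositive, so its eigenvalue of smallest real part is real, and therefore positive. The sum over histories $\int_0^\infty e^{-s\mathcal L_1}ds$ thus converges, which justifies treating $u_k$ as finite.

This proves (S5). Monotone convergence, (S3) and Jensen's inequality now give $\phi\ge1/\|u\|\ge\sqrt{\gamma/(20U)}$.

### Choice of the drift

We must arrange that $UG\le1/10$. We use a multiscale drift in the spirit of Häggström and Mossel [9]. Put $k_0=\nu/(t+\nu)$ and

$$\beta_i=\sum_{j=1}^J2^{-j}\sigma_{ij},\qquad i=1,2,$$

where the signs $\sigma_{ij}=\pm1$ flip independently at rates $r_j=\nu k_08^{-j}/2$. The total rate is at most $\nu^2/(7t)<\gamma/4$.

For a sign that flips at rate $r$, solving a $2\times2$ linear system gives

$$\mathbb E\,e^{i\alpha\int_0^s\sigma}=e^{-rs}\Big[\cos\omega s+(r\pm i\alpha)\frac{\sin\omega s}{\omega}\Big],\qquad\omega^2=\alpha^2-r^2 .$$

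Its modulus is at most $3e^{-rs}$ when $|\alpha|\ge2r$. For the walk started at the origin,

$$\mathbb E\,e^{ik\cdot X_s}=e^{-2(t+\nu)s\sum_i(1-\cos k_i)}\prod_{i,j}\mathbb E\,e^{2i\nu2^{-j}\sin k_i\int_0^s\sigma_{ij}} .$$

We use $\mathbb P(X_s=X_s')\le L^{-2}\sum_k|\mathbb E\,e^{ik\cdot X_s}|$, integrate over $s$, and let $L\to\infty$. The Brillouin zone splits into three parts.

- For $|k|_\infty\ge k_0$, the first factor gives a contribution of at most $C[1+\ln(1/k_0)]/(t+\nu)$.
- For $k_04^{-j}\le|k|_\infty<k_04^{1-j}$, level $j$ has $|\alpha|\ge2r_j$ in one component. This shell contributes at most $Ck_0^216^{-j}/r_j\le C2^{-j}/(t+\nu)$.
- The remaining square contributes at most $C16^{-J}/\kappa$, which is below $1/(t+\nu)$ for large $J$.

Therefore $\limsup_{L}G\le C\ln(2+t/\gamma)/(t+\sqrt{\gamma t})$, with an absolute constant $C$. Condition (2) with small $c$ gives $UG\le1/10$ for all large $L$. The threshold on $L$ depends only on $t,U,\gamma$ and $h$. This proves Theorem 1. ∎

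## B. Stability of the crystal

In this section $t=1$ and $0\le h\le1$, and distances are in the maximum norm. Constants $C$ may depend on $v$, $\mu_d/V$, $\mathcal A$, $U$, $U_{bd}$, $t_d$ and a bound on $|\mu|$. They do not depend on $V$, $h$ or the region.

A *region* $\Omega$ is a finite set of sites with connected complement. Let $|\partial\Omega|$ be the number of bonds leaving it. Define $H_{\Omega,A}$ by (1), keeping the bare terms inside $\Omega$ and freezing $\xi=A$ within distance $\ell$ of $\Omega^c$. With $\tau=\xi-A$, the classical energy is measured from that of $A$:

$$\mathcal E_A(\tau)=\sum_x\Big(\sum_{y\neq x}V_{xy}A_y-\mu_d\Big)\tau_x+\sum_{x<y}V_{xy}\tau_x\tau_y .$$

Let $E(\Omega,A)$ be the ground-state energy. In Lemmas 1 and 2, $H$ is either $H_{\Omega,A}$ or the Hamiltonian on $\Lambda$ with its periodic bare bonds.

**Lemma 1.** *For every set $S$ of sites, $\sum_{x\in S}n_x^2\le C(H-E)+C|S|$.*

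*Proof.* Let $S_k$ be the set of sites within graph distance $k$ of $S$. In any state, replace the bare atoms on $S_k$ by the vacuum. This removes the onsite terms on $S_k$ and the nonnegative bond terms touching it. It adds $n_y$ for each bond from $S_k$ to a site $y\notin S_k$. The new energy is at least $E$, so

$$H-E\ge\sum_{x\in S_k}\big(Un_x^2/4-C\big)-4\sum_{x\in S_{k+1}}n_x .$$

Multiply by $2^{-k}$ and sum over $k\ge0$. The linear terms are absorbed by the quadratic ones, and $|S_k|\le(2k+1)^2|S|$. ∎

**Lemma 2.** *Assume (P). For every $\varepsilon>0$ and all $V\ge V_0(\varepsilon)$, uniformly in the region and in $x$,*

$$|\xi_x-A_x|\le\varepsilon+\varepsilon(H-E).\tag{S7}$$

We may take $\varepsilon$ small. We prove (S7) by induction on $|\Omega|$, together with

$$E(\Omega,A')\le E(\Omega,A)+C(1+\varepsilon V)|\partial\Omega|\qquad(A,A'\in\mathcal A).\tag{S8}$$

### Comparison of two crystals

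We first show that (S7) for all regions of size $|\Omega|$ implies (S8). Put $p=|\partial\Omega|$. By (P), $-C|\Omega|\le E(\Omega,A)\le0$, so we may assume that $|\Omega|/p$ exceeds a large constant.

Choose a lattice symmetry $g$ with $gA=A'$, and put $\Omega'=g\Omega$. A ground state $\Phi$ of $H_{\Omega',A'}$ has energy $E(\Omega,A)$. Write this Hamiltonian as $\sum_xH_x$, sharing each pair term equally between its two sites. By Lemma 1 and (S7), we have $\langle n_x^2\rangle\le C$ and $\langle|\tau_x|\rangle\le\varepsilon$ in $\Phi$. Hence $|\langle H_x\rangle|\le C(1+\varepsilon V)$.

Each residue class modulo $\ell$ contains $|\Omega|/\ell^2+O(p)$ sites of $\Omega$, and likewise of $\Omega'$.

We build a trial state for $H_{\Omega,A'}$ by a random covering, as in Matheron's dead-leaves model. Order uniformly at random the translates $\Omega'+z$, $z\in\ell\mathbb Z^2$, that meet $\Omega$. Put an independent copy of $\Phi$ on each. Every site of $\Omega$ takes its state from the first translate that contains it. Finally set $\xi=A'$ on the frozen sites of $\Omega$.

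The position $x'$ of a site $x$ within its translate is uniform on its residue class in $\Omega'$. The average of $\sum_{x\in\Omega}\langle H_{x'}\rangle_\Phi$ is therefore $E(\Omega,A)+O\big((1+\varepsilon V)p\big)$.

A term of the trial energy agrees with the corresponding term in $\Phi$ except in three cases:

- It involves a frozen site of $\Omega$. There are $O(p)$ such sites.
- It joins $x$ to a site $x+z\notin\Omega$. This happens for at most $C|z|p$ sites $x$.
- It joins $x$ to a site $x+z$ assigned to another translate. At most $C|z|p$ translates contain exactly one of the two sites, so this has probability at most $C|z|p/|\Omega|$.

In both states, a hopping term is at most $C$, an onsite term at most $C(1+\varepsilon V)$, and a classical pair term at most $\varepsilon V|v(z)|$. Since $\sum_z|z||v(z)|<\infty$, the exceptions contribute $O\big((1+\varepsilon V)p\big)$. This proves (S8).

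### Energy cost of a contour

Next we derive (S7) for $\Omega$, or for $\Lambda$, from (S8) for smaller regions. Fix a large integer $R>2\ell$. Group the defects into clusters by joining those at distance at most $2R$.

A *contour* is a configuration $\zeta$ that obeys the boundary condition $A$ and whose defects form one cluster $\Gamma$. Put $W=|\Gamma|$. Let $\bar\Gamma$ and $\Gamma^+$ be the sets of sites within distance $R$ and $2R$ of $\Gamma$.

We use the standard contour construction [14]. If $\xi_x\ne A_x$, then $\xi=\zeta$ on $\Gamma^+$ for some contour such that $\bar\Gamma$ contains or surrounds $x$. To find it, take the outermost such cluster of $\xi$. The boundary of each component of $\bar\Gamma^c$ is regular, and is connected when diagonal steps are allowed. It therefore has a single type, and we fill the component with that crystal. For given $x$ and $W$ there are at most $C_R^W$ such contours.

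For $B\in\mathcal A$ with $B\ne A$, let $\Omega_B$ be the set of sites outside $\bar\Gamma$ that have type $B$ in $\zeta$. It is a region smaller than $\Omega$, with $|\partial\Omega_B|\le CR^2W$. It contains no frozen site of $\Omega$, because $\Omega^c$ is connected and of type $A$, and is thus separated from $\Omega_B$ by $\Gamma$.

Let $D=\#\{x\in\Gamma^+:\xi_x\ne\zeta_x\}$. We claim that, for suitable $R$ and $\delta>0$, small $\varepsilon$ and large $V$,

$$H-E\ge\varrho VW/4\quad\text{on the subspace }D\le\delta W .\tag{S9}$$

Take a state in this subspace and modify it in two steps.

*Step 1.* Reset $\xi$ to $\zeta$ on $\Gamma^+$. This changes the classical energy by at most $CV\delta W$. Now $\xi=\zeta+\sum_{B\in\mathcal A}\tau_B$, where $\tau_B$ is supported on the sites of type $B$ outside $\Gamma^+$. Expanding the quadratic energy gives

$$\mathcal E_A(\xi-A)=\mathcal E_A(\zeta-A)+\sum_B\mathcal E_B(\tau_B)+O(VW/R^3).\tag{S10}$$

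Indeed, each error term couples a site of type $B$ outside $\bar\Gamma$ to a site that is not of type $B$. Every lattice path between them meets $\Gamma$. Their separation $z$ therefore exceeds $R$, and there are at most $C|z|W$ such pairs for each $z$. Summing $V|v(z)||z|W$ over $|z|>R$ gives the stated error.

*Step 2.* Set $\xi=A$ on $\bar\Gamma$. For each $B\ne A$, replace both species in $\Omega_B$ by a ground state of $H_{\Omega_B,A}$. The new classical energy splits into a sum over regions, with the same error as in (S10).

The term $\mathcal E_A(\tau_A)$ is unchanged. The term $\mathcal E_A(\zeta-A)\ge\varrho VW$ disappears. The old content of $\Omega_B$ was an admissible state for $H_{\Omega_B,B}$, so its energy was at least $E(\Omega_B,B)$. By (S8), replacing it costs at most $C(1+\varepsilon V)R^2W$.

All other terms that change in either step are hopping or interspecies terms touching $\Gamma^+$. They cost at most $CR^2W+C\sum_{x\in\Gamma^+}\langle n_x\rangle$. By Lemma 1, this is at most $\langle H-E\rangle+CR^2W$.

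The modified state has energy at least $E$. Therefore

$$0\le2\langle H-E\rangle-\varrho VW+CVW(\delta+R^{-3}+\varepsilon R^2)+CR^2W,$$

with $C$ independent of $R$, $\delta$ and $\varepsilon$. Choosing $R$ large, then $\delta$ and $\varepsilon$ small, and then $V$ large gives (S9).

### Probability of a contour

Let $P$ project on the spectrum of $H-E$ in $[0,\varrho V/8]$, and let $\Pi_j$ project on $D\le j$. Only dressed hopping that touches $\Gamma^+$ changes $D$. It has norm at most $C_RW$, and it changes $D$ by at most $2$. Hence

$$[\Pi_j(H-E)\Pi_j]\,\Pi_jP-\Pi_jP\,[(H-E)P]=-\Pi_jH(\Pi_{j+2}-\Pi_j)P .$$

For $j\le\delta W$, (S9) places the spectrum of the first bracket above that of the second by at least $\varrho VW/8$. An equation $K_1Z-ZK_2=Z'$ with such spectra has the solution $Z=\int_0^\infty e^{-sK_1}Z'e^{sK_2}ds$. This gives $\|\Pi_jP\|\le(C_R/V)\|\Pi_{j+2}P\|$. Iterating, we obtain

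$$\|\Pi_0P\|^2\le(C_R/V)^{\delta W}.$$

The projector $Q=|\xi_x-A_x|$ is bounded by the sum of $\Pi_0$ over the contours counted above. So, for large $V$,

$$PQP\le\sum_{W\ge1}C_R^W(C_R/V)^{\delta W}\le\varepsilon/2 .$$

Finally,

$$Q\le2PQP+2(1-P)\le\varepsilon+\frac{16(H-E)}{\varrho V},$$

which gives (S7) for large $V$. The induction starts with regions that have no unfrozen site, where (S7) is trivial. ∎

## C. Proof of Theorem 2

### Coexistence of the two orders

Lemma 2 gives the second inequality in (3). If $\varepsilon U_{bd}\le t$, it also bounds the left side of (S1) from below by

$$-t\Delta-U_{bd}A_x+\mu-\varepsilon U_{bd}\ge\mu-\mu_0-\varepsilon U_{bd}.$$

This exceeds $\gamma$ for small $\varepsilon$. Section A then gives the first inequality in (3).

### Density modulation

Let $H_{\rm st}$ be the bare Hamiltonian with $\xi=A$ and $h=0$, and let $e|\Lambda|$ be its ground-state energy. The perfect crystal, combined with a ground state of $H_{\rm st}$ of fixed particle number, is a trial state for $H$.

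In the true ground state we have $\mathcal E_A\ge0$ by (P). By Lemmas 1 and 2, both $|\langle\tau_xn_x\rangle|$ and $|\langle d_x^\dagger d_y\rangle|$ are at most $C\sqrt\varepsilon$. Hence

$$\langle H_{\rm st}\rangle/|\Lambda|\le e+C(\sqrt\varepsilon+h).\tag{S11}$$

Put $s_x=A_x-f$. Then $H_{\rm st}=H_0+U_{bd}\sum_xs_xn_x$, where $H_0$ is translation invariant. Average the bare state over all translations of the torus, and then displace $b_x\to b_x-\alpha s_x$ with $0\le\alpha\le1$. The term linear in $\alpha$ in $\langle H_0\rangle$ vanishes because $\sum_xs_x=0$. Thus

$$e\le\langle H_0\rangle/|\Lambda|-2U_{bd}f(1-f)\phi\,\alpha+C\alpha^2 .$$

Combining this with (S11) gives

$$\frac{U_{bd}}{|\Lambda|}\sum_xs_x\langle n_x\rangle\le-2U_{bd}f(1-f)\phi\,\alpha+C\alpha^2+C(\sqrt\varepsilon+h).$$

Since $\phi$ is bounded below, we can fix a small $\alpha$ and then take $\varepsilon$ and $h$ small. This gives the third inequality in (3).

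### Unit filling

Let $U_{bd}=U$, and keep $\mu/U$ in a bounded interval above $f$. We claim that, as $L\to\infty$ and then $U/t\to0$,

$$e(\mu)/U\to-\tfrac12(\mu/U-f)^2 .\tag{S12}$$

A uniform coherent state gives the upper bound. For the lower bound, drop the bonds between square cells of $q$ sites, each made of whole periods. For $N$ atoms in a cell, first-order perturbation theory shows that the lowest energy divided by $U$ tends to

$$\frac{N(N-1)}{2q}+(f-\mu/U)N .$$

Only boundedly many $N$ compete, because $\sum_xn_x(n_x-1)\ge N^2/q-N$. Minimizing over $N$ and letting $q\to\infty$ gives (S12).

By (S11), the bare density $\rho$ satisfies $e(\mu')\le e(\mu)-(\mu'-\mu)\rho+C(\sqrt\varepsilon+h)$ for every $\mu'$. Take $\mu'$ on both sides of $\mu$ and use (S12). It follows that $\rho$ is arbitrarily close to $\mu/U-f$ when we choose $U/t$ small, then $\varepsilon$ and $h$ small, and then $L$ large. The dressed density is within $\varepsilon$ of $f$.

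The total filling is therefore below one at $\mu_-$ and above one at $\mu_+$, where $\mu_\pm=U[1\pm(1-f)/10]$. The ground-state fillings form an interval at each $\mu$, and these intervals have a closed graph. So some $\mu\in[\mu_-,\mu_+]$ has a ground state of filling exactly one.

For small $U/t$, the value $\gamma=\frac45U(1-f)$ satisfies (2) and lies below $\mu_--\mu_0$. All the estimates above are uniform on $[\mu_-,\mu_+]$. This gives (3) with $\phi^2\ge(1-f)/25$. ∎

## D. Proof of Proposition 3

### The checkerboard

Write $\mu_d/V=\frac12\sum_{z\ne0}v(z)+\eta$. Put $\sigma_x=1$ if $\xi_x=A_x$ and $\sigma_x=-1$ otherwise. Let $w$ be the number of bonds with $\sigma_x\ne\sigma_y$. Then

$$\frac{\mathcal E_A}{V}=-\frac12\sum_{x<y}(-1)^{|x-y|_1}v(x-y)\,\mathbf 1_{\sigma_x\ne\sigma_y}-\eta\sum_x\tau_x .$$

Grouping the sites into horizontal pairs shows that $|\sum_x\tau_x|\le w$.

Pairs at odd separation contribute positively, and we keep only the nearest neighbours among them. For a pair at even separation, $\mathbf 1_{\sigma_x\ne\sigma_y}$ is at most the number of such bonds on a fixed shortest path. Using the symmetry between the two axes, we obtain

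$$\frac{\mathcal E_A}V\ge\Big[\frac{v(1)-\Sigma}2-|\eta|\Big]w,\qquad \Sigma=\frac14\sum_{z\ne0,\ |z|_1\text{ even}}|z|_1v(z).$$

For $R_c^6\le2$ we have $v(z)/v(1)\le3/(2+|z|^6)$. The shell $|z|_1=2j$ has $8j$ sites, each with $|z|^2\ge2j^2$. Evaluating the shell $j=1$ exactly gives

$$\frac{\Sigma}{v(1)}\le\frac35+\frac1{11}+\frac32\sum_{j\ge2}j^{-4}<\frac56 .$$

The bracket is thus positive for $|\eta|<v(1)/12$. Every defect lies within a bounded distance of one of the $w$ bonds, and (P) follows.

### The oblique crystal

Removing an atom that has another within Euclidean distance $4$ lowers the energy by at least $Vv(4)-\mu_d>0$. It changes the number of defects by a bounded amount. We may therefore assume that all distances are at least $\sqrt{17}$. Then $\mathcal E_A=\mu_dN$, where $N$ is the deficit of atoms relative to $A$.

As in Ref. [15], add points of the plane, keeping all distances at least $\sqrt{17}$, until no more fit. Say $K$ points are added. Every Delaunay triangle then has circumradius at most $\sqrt{17}$, so its angles lie between $30^\circ$ and $120^\circ$. Its doubled area $a_T$ is therefore at least $17\sqrt3/2>14.7$, and each point belongs to at most 12 triangles.

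If all three vertices are lattice sites, then $a_T$ is an integer, so $a_T\ge15$. In case of equality, the squared sides at the largest angle have product at most $300$, so both equal $17$. The squared sides are then $(17,17,18)$ or $(17,17,50)$.

Let $K'$ count the lattice triangles with $a_T\ge16$. Euler's formula gives $\sum_T(a_T-15)=30(N-K)$. Hence

$$30N\ge30K-12(0.3)K+K'\ge26K+K' .$$

Two triangles $(17,17,50)$ cannot share their long edge in a Delaunay triangulation, since both opposite angles are obtuse. Each of them therefore borders a triangle that contains an added point or is counted by $K'$.

Away from these, all triangles are $(17,17,18)$. On each side of an edge of such a triangle there is only one possible apex on the lattice. For an edge of squared length $18$ this follows from the equal sides. For the edge from the origin to $(4,1)$, the apexes are $(1,4)$ and $(3,-3)$. These triangles thus fit together into a piece of one crystal in $\mathcal A$.

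Every defect consequently lies within a bounded distance of an added point or of a triangle counted by $K'$. The number of defects is at most $C(K+K')\le C'N$, which is (P). ∎
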